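# A first-passage proof of the pricing theorem for proportional complementarities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Devanur, Goldner and McAfee studied a buyer with proportional complementarities. They compared two simple mechanisms with the optimum: selling the grand bundle, and giving some items away while pricing the rest separately. The better of the two is a 12-approximation for pairwise complementarities and an $(8\min\{d,k\}+4)$-approximation in general. We give a short, self-contained proof, which also lowers these factors to $8$ and $4\min\{d,k\}+4$. The key step is a first-passage argument: the expected value of the grand bundle, with its largest summand removed, is at most four times the bundling revenue.

## 1. The theorem

We use the most general model for which [CDGM] prove their guarantee, the class MPPH.

**Valuations.** There are $m$ items and one buyer. Her type $t\in\mathbb R_+^m$ has independent coordinates. The seller knows their distributions and a set of hyperedges $(T,i)$, each with a *source* $T\subseteq[m]\setminus\{i\}$ and weights $\eta^1_{iT},\dots,\eta^K_{iT}\ge0$. The value of a set $S$ is

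$$
v(t,S)=\sum_{i\in S}\eta_i(S)\,t_i,
\qquad
\eta_i(S)=1+\max_{\ell\in[K]}\sum_{T\subseteq S}\eta^\ell_{iT},
$$

where non-edges have weight zero. Each $\eta_i(S)$ is nondecreasing in $S$.

Every source has at most $k$ items, and every item lies in the source of at most $d$ hyperedges. Pairwise complementarities have $k=1$. Put $n=\min\{d,k\}$. As in the original proof, we take $n\ge1$. Section 4 also covers $n=0$, where there are no complementarities.

**Optimal revenue.** A mechanism assigns to each report $t\in\mathbb R_+^m$ a random set $S(t)$ and an expected payment $p(t)$. Truthful reporting must maximize the buyer's expected value minus payment (IC), and the resulting utility $u(t)$ must be nonnegative (IR). Let $\mathrm{OPT}$ be the supremum of $\mathbb E\,p(t)$ over such mechanisms.

**Simple mechanisms.** Selling the grand bundle earns

$$
\mathrm{BREV}=\sup_{y\ge0}\;y\Pr[v(t,[m])\ge y].
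$$

Let $\rho_i$ be a monopoly price for $t_i$, that is, a maximizer of $y\Pr[t_i\ge y]$, and let $r_i$ be the maximum. For $F\subseteq[m]$, the mechanism SEPARATE/FREE gives away the items of $F$ and offers each $i\notin F$ at price $\eta_i(F)\rho_i$. Write $\mathrm{SF}(F)$ for its revenue and $\mathrm{SF}=\max_F\mathrm{SF}(F)$.

As usual, an indifferent buyer buys: she takes an inclusion-maximal set among those that maximize her utility. Like [CDGM], we assume that monopoly prices exist. Otherwise, use prices whose revenue approaches the supremum $r_i$, and read $\mathrm{SF}$ as a supremum.

**Theorem.** *For all independent nonnegative $t_1,\dots,t_m$,*

$$
\mathrm{OPT}\le 4n\cdot\mathrm{SF}+4\,\mathrm{BREV}.
$$

*Hence the better of the two mechanisms is a $(4\min\{d,k\}+4)$-approximation, and an $8$-approximation for pairwise complementarities.*

## 2. Previous results and what is new

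Cai, Devanur, Goldner and McAfee [CDGM, Theorems 2–5] proved $\mathrm{OPT}\le 8n\cdot\mathrm{SF}+4\,\mathrm{BREV}$. The theorem above implies this, for the same mechanisms. Their proof has three stages.

1. Strong Lagrangian duality [CZ] bounds $\mathrm{OPT}$ by the optimal revenue $\mathrm{REV}$ from an auxiliary additive buyer.
2. They show $\mathrm{REV}\le2\,\mathrm{SREV}+4\,\mathrm{BREV}$, where $\mathrm{SREV}$ is the revenue from selling separately to that buyer. This uses the dual flow of [CDW], a core–tail decomposition, a variance estimate and Cantelli's inequality.
3. A random free set recovers a $1/(4n)$ fraction of $\mathrm{SREV}$.

I know of no later proof of their theorem, but stage 2 has alternatives. The bound on $\mathrm{REV}/\max\{\mathrm{SREV},\mathrm{BREV}\}$ went from $6$ [BILW] to $5.2$ [MS], and in 2026 to $3.52$ [C+], $2.645$ [Hu] and $2.5$ [GH].

All of these proofs except Huang's use duality or a core–tail decomposition. Huang [Hu] proves $\mathrm{REV}\le\mathrm{SREV}+\frac{\pi^2}{6}\mathrm{BREV}$, and his is the simplest earlier argument I know. He modifies the menu so that total value minus utility is bounded, controls that quantity by tensorization of entropy, and passes to a limit. His variant with coefficient $2$ replaces entropy by a coordinate-replacement inequality, a lemma for regular distributions and an ironing correction.

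**What is new** is the replacement of stages 1 and 2.

- Stage 1 disappears. Utility is linear in $t$, so the one-item pricing argument applies directly to the buyer with complementarities (Step 1 below).
- The remaining term is bounded by bundling revenue *alone*, through a single tail inequality (Step 2). To my knowledge this bound is new in the revenue literature.

The proof needs no duality, core–tail decomposition, variance estimate, tensorization, ironing, truncation or discretization, and it invokes no result from the papers above. The contribution is simplicity: importing Huang's theorem gives a better constant (Section 4).

**Credit for the ingredients.** For additive buyers, the inequality of Step 1 is known from duality [CDW, C+]. Our direct derivation follows the conditioning idea of Hart and Nisan [HN] and the classical one-item argument [My, RZ]. The tail inequality in Step 2 is Hoffmann-Jørgensen's first-passage argument [HJ], applied to nonnegative summands. Step 3 uses the random free sets of [CDGM].

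## 3. Proof

Define

$$
a_i=\eta_i([m]),\qquad X_i=a_it_i,\qquad V=\sum_iX_i,\qquad W=V-\max_iX_i,\qquad R=\sum_ia_ir_i .
$$

The $X_i$ are independent and nonnegative, and $V=v(t,[m])$. The theorem follows from three inequalities:

$$
\mathrm{OPT}\le R+\mathbb EW,\qquad \mathbb EW\le4\,\mathrm{BREV},\qquad R\le4n\cdot\mathrm{SF}.
$$

### Step 1: $\mathrm{OPT}\le R+\mathbb EW$

Fix a mechanism. Averaging over its lottery, define

$$
q_i(t)=\mathbb E\big[\eta_i(S(t))\,\mathbf 1\{i\in S(t)\}\big]\in[0,a_i].
$$

Type $t$ obtains utility $\sum_it_iq_i(t')-p(t')$ by reporting $t'$. Put $s_i(t)=t_iq_i(t)-u(t)$ and $s_i^+=\max\{s_i,0\}$. If $X_j$ is the largest of the $X_i$, then

$$
p(t)=s_j(t)+\sum_{i\ne j}t_iq_i(t)\le\sum_is_i^+(t)+W .
$$

It therefore suffices to show $\mathbb E\,s_i^+\le a_ir_i$, which is a one-item statement.

Fix all coordinates except $t_i=y$, and regard $q_i,u,s_i$ as functions of $y$. IC gives

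$$
u(y)\ge u(x)+(y-x)\,q_i(x)\qquad\text{for all }x,y\ge0 .
$$

So $q_i$ is nondecreasing and $u(y)=u(0)+\int_0^yq_i(x)\,dx$. IR gives $u(0)\ge0$. With $\theta(z)=\inf\{x\ge0:q_i(x)\ge z\}$, we get

$$
s_i(y)\le\int_0^y\big(q_i(y)-q_i(x)\big)\,dx
=\int_0^{q_i(y)}\theta(z)\,dz
\le\int_0^{a_i}\theta(z)\,\mathbf 1\{y\ge\theta(z)\}\,dz .
$$

The equality computes one area in two ways. The last inequality holds because $z\le q_i(y)$ implies $\theta(z)\le y$. The last integrand is read as $0$ when $\theta(z)=\infty$.

The right side is nonnegative, so it also bounds $s_i^+(y)$. By independence, fixing the other coordinates does not change the law of $t_i$. Each price $\theta(z)$ therefore earns at most $r_i$ in expectation, and $\mathbb E\,s_i^+\le a_ir_i$.

### Step 2: $\mathbb EW\le4\,\mathrm{BREV}$

Fix $y>0$. Let $A_i$ be the event that the partial sums first exceed $y$ at index $i$:

$$
X_1+\dots+X_{i-1}\le y<X_1+\dots+X_i .
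$$

These events partition $\{V>y\}$. If $W>2y$, then some $A_i$ occurs, and for that $i$,

$$
X_{i+1}+\dots+X_m\ge V-X_i-y\ge W-y>y .
$$

For each fixed $i$, the sum $X_{i+1}+\dots+X_m$ is independent of $A_i$ and is at most $V$. Hence

$$
\Pr[W>2y]\le\sum_i\Pr[A_i]\,\Pr[X_{i+1}+\dots+X_m>y]\le\Pr[V>y]^2. \tag{1}
$$

Write $B=\mathrm{BREV}$. By definition $\Pr[V>y]\le B/y$, so

$$
\mathbb EW=2\int_0^\infty\Pr[W>2y]\,dy\le2\int_0^\infty\min\{1,B^2/y^2\}\,dy=4B .
$$

### Step 3: $R\le4n\cdot\mathrm{SF}$

Adding an item $i$ to a set $S$ raises its value by at least $\eta_i(S)t_i$. So the buyer takes every free item, and also every $i\notin F$ with $t_i\ge\rho_i$. Thus

$$
\mathrm{SF}(F)\ge\sum_{i\notin F}\eta_i(F)\,r_i. \tag{2}
$$

Choose $F$ using independent coins that show heads with probability $1/(2n)$.

- If $n=k$, toss a coin for each item, and free the items showing tails.
- Otherwise $n=d$. Toss a coin for each hyperedge, and free the sources of those showing heads.

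Fix a hyperedge $(T,i)$. The event $\{i\notin F,\ T\subseteq F\}$ holds whenever one specified coin shows heads and at most $n$ other specified coins show tails. In the first case these are the coin of $i$ and the coins of the items of $T$. In the second they are the coin of $(T,i)$ and the coins of the hyperedges whose source contains $i$. By independence and a union bound,

$$
\Pr[i\notin F,\ T\subseteq F]\ge\frac1{2n}\Big(1-\frac n{2n}\Big)=\frac1{4n}.
$$

Also, for every item $i$, the probability $\Pr[i\notin F]$ is $1/(2n)$ in the first case and at least $1/2$ in the second.

For each $i$, take an index $\ell$ attaining the maximum in $a_i=\eta_i([m])$. Then

$$
\mathbb E\big[\mathbf 1\{i\notin F\}\,\eta_i(F)\big]
\ge\Pr[i\notin F]+\sum_T\eta^\ell_{iT}\Pr[i\notin F,\ T\subseteq F]
\ge\frac{a_i}{4n}.
$$

Averaging (2) over $F$ gives $\mathrm{SF}\ge R/(4n)$. This completes the proof of the theorem. $\blacksquare$

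## 4. Two remarks

Neither remark is used above.

**A smaller constant, and the case $n=0$.** The proof in [CDGM] divides by $k$ and $d$, so it does not cover $n=0$, where the formula $8n+4$ would read $4$. A slightly more careful use of (1) covers this case too.

Fix $y>0$ and put

$$
G=\Pr[V>y],\qquad \alpha_i=\Pr[X_1+\dots+X_i>y],\qquad \beta_i=\Pr[X_{i+1}+\dots+X_m>y].
$$

The last two events are independent, and each implies $V>y$. Hence

$$
G\ge\beta_i+(1-\beta_i)\alpha_i\ge\beta_i+(1-G)\alpha_i .
$$

Moreover $\Pr[A_i]=\alpha_i-\alpha_{i-1}$, and

$$
\sum_i(\alpha_i-\alpha_{i-1})\alpha_i\ge\tfrac12\sum_i(\alpha_i^2-\alpha_{i-1}^2)=\tfrac12G^2 .
$$

The first inequality of (1) now gives

$$
\Pr[W>2y]\le\sum_i(\alpha_i-\alpha_{i-1})\big(G-(1-G)\alpha_i\big)\le\tfrac12(G^2+G^3).
$$

We may assume $0<B<\infty$. Use this bound for $x=2y\ge3B$, and use $\Pr[W>x]\le\min\{1,B/x\}$ for smaller $x$. Then

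$$
\mathbb EW\le B+\int_B^{3B}\frac Bx\,dx+\int_{3B}^\infty\Big(\frac{2B^2}{x^2}+\frac{4B^3}{x^3}\Big)dx
=\Big(\frac{17}9+\ln3\Big)B<3B .
$$

So $4\,\mathrm{BREV}$ can be replaced by $3\,\mathrm{BREV}$ in the theorem, and the pairwise factor becomes $7$.

If $n=0$, then $\eta_i(\emptyset)=a_i$, and (2) gives $\mathrm{SF}\ge R$. Hence $\mathrm{OPT}\le\mathrm{SF}+3\,\mathrm{BREV}$, and the factor $8n+4$ holds for every $n\ge0$.

**Transferring additive bounds.** In Step 1, allocate item $i$ with probability $q_i(t)/a_i$ and charge $p(t)$. For an additive buyer with values $X_i$, every report then gives the same utility as in the original mechanism. The new mechanism is therefore IC and IR, with the same revenue. This proves the reduction of [CDGM, Lemmas 1 and 4] without duality.

For this additive buyer $\mathrm{SREV}=R$, and $\mathrm{BREV}$ is unchanged. A reader willing to import Huang's inequality, stated in Section 2, thus obtains $\mathrm{OPT}\le4n\cdot\mathrm{SF}+\frac{\pi^2}6\mathrm{BREV}$ for $n\ge1$.

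## References

- **[BILW]** M. Babaioff, N. Immorlica, B. Lucier, S. M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. *J. ACM* 67(4), 2020.
- **[C+]** Y. Cai et al. Preprint on improved revenue guarantees for separate selling and bundling, 2026. Cited as described in [GH] and [Hu].
- **[CDGM]** Y. Cai, N. R. Devanur, K. Goldner, R. P. McAfee. Simple and approximately optimal pricing for proportional complementarities. arXiv:1909.00788, 2019.
- **[CDW]** Y. Cai, N. R. Devanur, S. M. Weinberg. A duality-based unified approach to Bayesian mechanism design. STOC 2016; arXiv:1812.01577.
- **[CZ]** Y. Cai, M. Zhao. Simple mechanisms for subadditive buyers via duality. STOC 2017; arXiv:1611.06910.
- **[GH]** Y. Giannakopoulos, J. Hahn. On the power of determinism in multi-item auctions. arXiv:2609.35711, version of November 2026.
- **[HJ]** J. Hoffmann-Jørgensen. Sums of independent Banach space valued random variables. *Studia Math.* 52, 1974.
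- **[HN]** S. Hart, N. Nisan. Approximate revenue maximization with multiple items. *J. Econ. Theory* 172, 2017.
- **[Hu]** Y. Huang. A Bulow–Klemperer theorem for bundling and improved approximation bounds for simple auctions. arXiv:2610.24973, 2026.
- **[MS]** W. Ma, D. Simchi-Levi. Reaping the benefits of bundling under high production costs. AISTATS 2021; arXiv:1512.02300.
- **[My]** R. Myerson. Optimal auction design. *Math. Oper. Res.* 6, 1981.
- **[RZ]** J. Riley, R. Zeckhauser. Optimal selling strategies: when to haggle, when to hold firm. *Quart. J. Econ.* 98, 1983.
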